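\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Estimating Ising Models in Wasserstein Distance: Optimal Rates of Convergence and a Sharp Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An Ising model of bounded degree on $p$ spins can be estimated in normalized Wasserstein distance from polylogarithmically many observations when its correlations decay. This paper determines the minimax rate of convergence without that assumption. For maximum degree $\Delta$ and parameters bounded by $\beta$, the rate based on $n$ observations is $n^{-1/2}$ when $(\Delta-1)\tanh\beta<1$, and it is $\min\{1,\sqrt{p/n}\}$ when $(\Delta-1)\tanh\beta>1$. The required sample size thus jumps from constant to linear in $p$ at the tree uniqueness threshold. The linear sample size is also necessary at low temperature for nearest-neighbor models on the lattice, in every dimension at least two. There the rate is obtained for each value of the transportation cost constant. Maximum likelihood attains all these rates adaptively.

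The main work lies in the lower bounds. They rest on Ising models of linear size that hold a Hadamard codeword at a fixed positive temperature, and on a cubic test function that detects small changes in the weights of the codewords.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Ising model is the basic graphical model for binary data, with uses in statistical physics, image analysis and the study of networks. A fitted model often serves to predict quantities that involve many variables but depend little on any one of them. The largest error over all such quantities is the Wasserstein distance for the normalized Hamming metric. This distance has recently become a standard loss in the tomography of thermal states.

Two neighboring problems are well understood. For a model with $p$ spins, bounded degree and bounded parameters, a sample of size $O(\log p)$ determines every parameter to a fixed accuracy, at any fixed temperature. See Santhanam and Wainwright (2012), Bresler (2015) and Klivans and Meka (2017) for this and for graph recovery. Estimation in total variation needs a sample of order $p$, even for independent spins (Devroye, Mehrabian and Reddad, 2020). Under the Wasserstein loss, Rouz\'e and Stilck Fran\c{c}a (2024) showed that a polylogarithmic sample suffices for classical and quantum Gibbs states that satisfy a transportation cost inequality with a small constant. Onorati, Rouz\'e, Stilck Fran\c{c}a and Watson (2023) reached the same conclusion for commuting lattice models with exponential decay of correlations.

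These results leave open whether any such condition is needed. Since the parameters are easy to estimate at every temperature, one might expect the same of the distribution. To our knowledge, no lower bound growing polynomially with $p$ was known for the Wasserstein loss, and the best general upper bound was the linear one inherited from total variation. We close this exponential gap and locate the temperature at which the problem becomes hard.

Let $G=(V,E)$ be a known graph with $p$ vertices and maximum degree at most $\Delta$. We observe $X_1,\dots,X_n$ drawn independently from
\[
P_\theta(x)\propto\exp\Big(\sum_{uv\in E}\theta_{uv}x_ux_v+\sum_{u\in V}\theta_ux_u\Big),\qquad x\in\{-1,1\}^V .
\]
The $\theta_{uv}$ are the couplings and the $\theta_u$ are the fields. Let $d(x,y)$ be the fraction of coordinates in which $x$ and $y$ differ. The loss is
\[
W(P,Q)=\min_{X\sim P,\,Y\sim Q}\E\, d(X,Y)=\max_F\,(\E_PF-\E_QF),
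\]
where the maximum is over functions that are $1$-Lipschitz for $d$. The transportation cost constant $\tau(P)$ is the least $\tau$ such that
\begin{equation}
W(Q,P)^2\le\frac{\tau}{2p}\,\KL(Q\|P)\quad\text{for all }Q. \label{eq:T1}
\end{equation}
Pinsker's inequality gives $\tau(P)\le p$ for every $P$. For $1\le\tau\le p$ define the parameter space and the minimax risk
\[
\mathcal I(G,\beta,\tau)=\{P_\theta:\ |\theta|_\infty\le\beta,\ \tau(P_\theta)\le\tau\},\qquad
R_n(G,\beta,\tau)=\inf_{\hat P}\sup_{P\in\mathcal I(G,\beta,\tau)}\E\, W(\hat P,P).
\]
The estimator $\hat P$ may be randomized and need not be an Ising model. We write $R_n(G,\beta)=R_n(G,\beta,p)$ for the risk with no restriction on $\tau(P)$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants that do not depend on $n$, $p$ or $\tau$. Our main results are the following two theorems.

\begin{theorem}
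\label{thm:threshold}
Fix $\Delta\ge3$ and $\beta>0$. With the maximum taken over graphs with $p$ vertices and maximum degree at most $\Delta$,
\[
\max_G R_n(G,\beta)\asymp
\begin{cases}
n^{-1/2}, & \text{if }(\Delta-1)\tanh\beta<1,\\[2pt]
\min\{1,\sqrt{p/n}\}, & \text{if }(\Delta-1)\tanh\beta>1.
\end{cases}
\]
\end{theorem}

\begin{theorem}
\label{thm:lattice}
There is a numerical constant $\beta_0$ with the following property. Fix $D\ge2$ and $\beta\ge\beta_0$, and let $\Lambda$ be the nearest-neighbor graph on $\{1,\dots,L\}^D$, so that $p=L^D$. For all $1\le\tau\le p$,
\[
R_n(\Lambda,\beta,\tau)\asymp\min\{1,\sqrt{\tau/n}\}.
\]
In particular, $R_n(\Lambda,\beta)\asymp\min\{1,\sqrt{p/n}\}$.
\end{theorem}

The equation $(\Delta-1)\tanh\beta=1$ is the threshold for uniqueness of the Gibbs measure on the $\Delta$-regular tree. Below it, a sample of order $\epsilon^{-2}$ gives a small error $\epsilon$, whatever $p$ is. Above it, a sample of order $p\epsilon^{-2}$ is needed, exactly as for total variation. Theorem \ref{thm:lattice} shows that the difficulty is already present on the square lattice. It also shows that the transportation cost constant governs the worst-case sample size throughout its range.

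Our results are related to work on computational transitions in spin systems. Sly (2010) and Sly and Sun (2014) proved that approximate counting for antiferromagnetic systems becomes hard at the uniqueness threshold, and we borrow their idea of letting a sparse expander act as a single spin. Bento and Montanari (2009) found that several structure learning algorithms fail at low temperature. Risteski and Vuong (2026) established a computational transition for learning to sample, under cryptographic assumptions. The transition in Theorem \ref{thm:threshold} is purely statistical. Hierarchical constructions that protect information from noise have a long history; see G\'acs (1986) and, for a recent two-dimensional spin model, Balasubramanian et al.\ (2026). The simulation of other interactions by planar Ising models with fields appears in Barahona (1982) and De las Cuevas and Cubitt (2016). Here the couplings must stay bounded, the symmetry of the code must be exact, and the size may grow only by a constant factor.

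Section \ref{sec:method} describes the estimator and Section \ref{sec:upper} bounds its risk. The lower bounds are developed in Section \ref{sec:lower}. Section \ref{sec:disc} treats polynomial observables and quantum states and lists what remains open. Section \ref{sec:proofs} contains the remaining proofs.

\section{Methodology}
\label{sec:method}

Let $\phi(x)=((x_ux_v)_{uv\in E},(x_u)_{u\in V})$, a vector of length at most $(1+\Delta/2)p$. Write $P_\theta(x)=\exp\{\langle\theta,\phi(x)\rangle-\Psi(\theta)\}$ and $\bar\phi=n^{-1}\sum_i\phi(X_i)$. We use the maximum likelihood estimator
\begin{equation}
\hat P=P_{\hat\theta},\qquad \hat\theta=\mathop{\rm arg\,max}_{|\vartheta|_\infty\le\beta}\ \{\langle\vartheta,\bar\phi\rangle-\Psi(\vartheta)\}. \label{eq:mle}
\end{equation}
This is the classical case of the maximum entropy estimator of Rouz\'e and Stilck Fran\c{c}a (2024). It does not use the value of $\tau$. Its analysis relies on the familiar fact that $\Psi$ is strongly convex at every temperature.

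\begin{lemma}
\label{lem:curv}
There is $\kappa=\kappa(\Delta,\beta)>0$ such that $\Var_\theta\langle a,\phi(X)\rangle\ge\kappa|a|_2^2$ for all vectors $a$ and all $|\theta|_\infty\le\beta$.
\end{lemma}

\section{Properties of the Estimator and Minimax Upper Bounds}
\label{sec:upper}

\begin{theorem}
\label{thm:upper}
There is $C=C(\Delta,\beta)$ such that, for every $|\theta|_\infty\le\beta$, the estimator \eqref{eq:mle} satisfies
\[
\E\,\KL(\hat P\|P_\theta)\le\frac{Cp}{n}\qquad\text{and}\qquad \E\, W(\hat P,P_\theta)\le C\min\Big\{1,\sqrt{\frac{\tau(P_\theta)}{n}}\Big\}.
\]
\end{theorem}

The next lemma bounds $\tau(P)$ in the two cases that we need.

\begin{lemma}
\label{lem:tau}
(a) If $P$ is a product over groups of at most $s$ coordinates, then $\tau(P)\le s$.

(b) Let $t=\tanh\beta$. If $(\Delta-1)t<1$ and $|\theta|_\infty\le\beta$, then $\tau(P_\theta)\le(1+t)^2/\{1-(\Delta-1)t\}^2$.
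\end{lemma}

\begin{remark}
The arguments behind this section are known. Combining strong convexity with \eqref{eq:T1} is the approach of Rouz\'e and Stilck Fran\c{c}a (2024); working with the Euclidean norm avoids logarithmic factors. Lemma \ref{lem:tau} uses the coupling of Marton (1986) and the vertex splitting of Weitz (2006), in the recursive form found in Chen and Feng (2024). We include the short proofs.
\end{remark}

\section{Minimax Lower Bounds}
\label{sec:lower}

We now show that the rates of Section \ref{sec:upper} cannot be improved.

\begin{theorem}
\label{thm:lower}
The following bounds hold with $c>0$ depending only on $\beta$ and on $\Delta$ or $D$.
\begin{enumerate}
\item[(i)] For every graph $G$ and every $1\le\tau\le p$, we have $R_n(G,\beta,\tau)\ge cn^{-1/2}$.
\item[(ii)] If $\Delta\ge3$ and $(\Delta-1)\tanh\beta>1$, then for every $p$ some graph $G$ with $p$ vertices and maximum degree at most $\Delta$ has $R_n(G,\beta)\ge c\min\{1,\sqrt{p/n}\}$.
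\item[(iii)] There is a numerical constant $\beta_0$ such that $R_n(\Lambda,\beta,\tau)\ge c\min\{1,\sqrt{\tau/n}\}$ for $D\ge2$, $\beta\ge\beta_0$ and $1\le\tau\le p$.
\end{enumerate}
\end{theorem}

The idea is simple. Suppose that $K$ of the spins tend to follow a random word of the Hadamard code. Fields of size $\delta$ and random sign on these spins change the weight of a typical codeword by a relative amount $\delta\sqrt K$. Distinct codewords are far apart, so this change is visible in Wasserstein distance. Yet the signs cannot be learned when $n\delta^2$ is small. We first make this precise and then construct the models.

\subsection{A General Bound for Coded Models}

Let $K=2^r$, and put $\chi_w(c)=(-1)^{\langle w,c\rangle}$ for $w,c\in\mathbb F_2^r$. A \emph{codeword} is one of the $2K$ vectors $\pm\chi_w$. The product of four entries of a codeword equals $1$ whenever the four indices sum to zero.

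\begin{definition}
A spin model is \emph{$(K,\rho)$-coded} if it has $K$ marked spins $z=(z_c)_{c\in\mathbb F_2^r}$, each with zero field, such that
\begin{enumerate}
\item[(C1)] the law of $z$ is invariant under coordinatewise multiplication by any codeword;
\item[(C2)] $K^{-3}\sum_{c_1+c_2+c_3+c_4=0}\E\, z_{c_1}z_{c_2}z_{c_3}z_{c_4}\ge\rho$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:general}
Suppose that $G$ contains $B$ vertex-disjoint subgraphs with at most $\tau$ vertices each. Suppose that on each of them there is a $(K,\rho)$-coded Ising model with parameters in $[-\beta,\beta]$, where $\rho>0$. Then, for some $c=c(\beta,\rho)>0$,
\[
R_n(G,\beta,\tau)\ge c\,\frac{BK}{p}\min\Big\{1,\sqrt{\frac Kn}\Big\}.
\]
The same bound holds if the maximum defining $W$ is restricted to polynomials of degree at most three.
\end{lemma}

\subsection{Lower Bounds for Bounded-Degree Graphs and Lattices}

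\noindent\textbf{Proof of Theorem \ref{thm:lower}.} A single uniform spin is $(1,1)$-coded, so part (i) is Lemma \ref{lem:general} with $K=1$ and $B=p$. The other two parts require coded models with $O(K)$ spins and with $\rho$ bounded below. We build them in four steps.

\medskip\noindent\textbf{Step 1: Laying out the code in the plane.} We draw the recursion of Plotkin (1960) in the manner of an H-tree (Mead and Rem, 1979), with wires that thicken toward the root.

Fix $J\ge0$ and $\nu_1,\dots,\nu_J\in\{1,2\}$. A \emph{block} of level $j$ is a rectangle of unit \emph{cells} with $g_j$ columns and $h_j$ rows. It has $j+1$ \emph{wires}, numbered $0,\dots,j$. Each is a strip of $j+1$ rows that spans all columns of the block. A block of level $0$ is a single cell, which is also its only wire. A block of level $j\ge1$ is built as follows.
\begin{itemize}
\item Put $\nu_j$ transposed blocks of level $j-1$ side by side. These are the children, numbered $0,\dots,\nu_j-1$. Their wires are now vertical.
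\item Add on top $j$ horizontal strips of $j+1$ rows each. These are wires $0,\dots,j-1$ of the new block. Wire $j$ is a \emph{second} wire that occupies the same cells as wire $0$.
\item Prolong the level $j-1$ wires of the children upward through all the new rows.
\end{itemize}
Thus $g_j=\nu_jh_{j-1}$ and $h_j=g_{j-1}+j(j+1)$; we use the last formula for $j=J+1$ as well. For $j\ge2$ we have
\begin{equation}
h_j=\nu_{j-1}h_{j-2}+j(j+1), \label{eq:rec}
\end{equation}
and therefore $h_j\le C_12^{j/2}$ for all $j$, where $C_1=1+\sum_{i\ge1}i(i+1)2^{-i/2}$. A wire of level $j$, with its prolongation, is a rectangle of width $j+1$ and length at most $h_{j+1}$.

The \emph{layout} is a block of level $J$ together with the wires of all its descendants. Color each wire by the parity of its level and by whether it is a second wire. There are four colors, and distinct wires of the same color are disjoint. A \emph{node} is a pair consisting of a wire and one of its cells. We assign signs to the nodes and impose two kinds of \emph{constraints}.
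\begin{itemize}
\item \emph{Links.} Nodes of the same wire in cells with a common side have equal signs.
\item \emph{Gates.} Consider a block of level $j\ge1$, one of its children, and $0\le i<j$. The rectangle in which wire $i$ of the child crosses wire $i$ of the block is a \emph{junction}. In each of its cells the two wires have equal signs. There is one exception: for child $1$ and $i=0$, the sign of the child's wire is the product of the signs of wires $0$ and $j$ of the block.
\end{itemize}
Each constraint says that a product of two or three signs is $1$. A cell contains at most four nodes and at most one gate, so a node belongs to at most five constraints.

The node in a block of level $0$ is a \emph{leaf}. Index it by $c=(c_j)_{j:\nu_j=2}$, where $c_j$ is the number of the child through which it descends from its level $j$ ancestor. There are $K=\prod_j\nu_j$ leaves.

Suppose that some cells are \emph{bad} and the others are \emph{good}. A wire is \emph{intact} if it contains a lengthwise crossing by good cells, with consecutive cells sharing a side. A leaf is \emph{sound} if all wires of all blocks that contain it are intact.

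\begin{lemma}
\label{lem:layout}
(a) Every codeword on the leaves extends to an assignment that satisfies all constraints.

(b) If an assignment satisfies every constraint whose nodes lie in good cells, then it agrees with some codeword on the sound leaves.

(c) Suppose that the bad cells are random and that, for every $k$, any $k$ given cells are all bad with probability at most $q^k$. Then each leaf is sound with probability at least $1-\eta(q)$, where $\eta(q)=C_1\sum_{k\ge1}k(12q)^k$.
\end{lemma}

Note that $\eta(q)\to0$ as $q\to0$, and that $\eta$ does not depend on the size of the layout.

\medskip\noindent\textbf{Step 2: Passing from constraints to Gibbs measures.} Write $x_S=\prod_{u\in S}x_u$. A \emph{parity model} is a distribution proportional to $\exp(\sum_S\alpha_Sx_S)$, where the sets $S$ have two or three elements and all $\alpha_S>0$. We call $S$ a \emph{check} of strength $\alpha_S$, and we say that $x$ satisfies it if $x_S=1$. The next lemma reduces (C2) to independent percolation.

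\begin{lemma}
\label{lem:erasure}
Consider a parity model with $K$ marked spins, in which every codeword extends to a configuration satisfying all checks. Retain each check $S$ independently with probability $\tanh\alpha_S$. Let $U\subset\mathbb F_2^r$ be a set determined by the retained checks, such that every configuration satisfying them agrees with some codeword on $U$. If $\E|U|\ge\rho_0K$, then the model is $(K,\rho_0^4)$-coded.
\end{lemma}

Checks of size two are Ising couplings. Checks of size three can be produced exactly by summing out hidden spins.

\begin{lemma}
\label{lem:gadget}
(a) For every $\alpha>0$ there is an Ising model on the complete graph with spins $x_0,x_1,x_2,x_3$ whose marginal on $(x_1,x_2,x_3)$ is proportional to $\exp(\alpha x_1x_2x_3)$.

(b) For every $\beta>0$ there are $\alpha>0$ and an Ising model on ten vertices whose marginal on $(x_1,x_2,x_3)$ is proportional to $\exp(\alpha x_1x_2x_3)$. It has maximum degree three and parameters in $[-\beta,\beta]$, and the spins $x_1,x_2,x_3$ have degree one and zero field.
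\end{lemma}

\medskip\noindent\textbf{Step 3: Building the model above the uniqueness threshold.} Let $t=\tanh\beta$ and assume $(\Delta-1)t>1$. Each node will be replaced by a graph of constant size with the following property.

\begin{lemma}
\label{lem:ports}
There is $\rho_1=\rho_1(\Delta,t)>0$ such that the following holds for every $m\ge1$ and $\epsilon>0$. There is a random graph $H$ on a fixed finite vertex set, with maximum degree at most $\Delta$ and with $m$ distinct vertices of degree $\Delta-1$, called ports. If the edges of $H$ are retained independently with probability $t$, the outcome can be coupled with independent Bernoulli$(\rho_1)$ variables $\xi_1,\dots,\xi_m$ so that, with probability at least $1-\epsilon$, every port $i$ with $\xi_i=1$ lies in the largest cluster.
\end{lemma}

Ties between clusters are broken by a fixed rule. Take the layout with all $\nu_j=2$. It has $K=2^J$ leaves and $g_Jh_J\le2C_1^2K$ cells. Replace each node by an independent copy of $H$ with $m=5k+1$ ports, where $k$ and $\epsilon$ will be chosen below. Each edge of each copy is a check of strength $\beta$.

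Replace each constraint by $k$ checks. Each of these uses one port from every node of the constraint, and no port is used twice. Checks of size two have strength $\beta$. Checks of size three have the strength $\alpha$ of Lemma \ref{lem:gadget}(b). The marked spin of a leaf is one of its unused ports. By Lemma \ref{lem:layout}(a), every codeword extends to a configuration that is constant on each copy of $H$ and satisfies all checks.

Now retain the checks as in Lemma \ref{lem:erasure}. Say that a constraint \emph{works} if one of its $k$ checks is retained and has all its ports in the largest clusters of their copies. Including the randomness of the copies, a constraint fails to work with probability at most
\[
q_1=3\epsilon+\big(1-\rho_1^3\min\{t,\tanh\alpha\}\big)^k .
\]
Call a cell bad if some constraint involving one of its nodes fails to work. This event has probability at most $20q_1$. It depends only on the checks of those constraints and on the copies in that cell and its four neighbors. Cells that are congruent modulo $3$ in both coordinates are therefore bad independently. Any set of cells has at least a ninth of its members in one such class, so Lemma \ref{lem:layout}(c) applies with $q=(20q_1)^{1/9}$. Choose $k$ and $\epsilon$ so that $\epsilon+\eta(q)\le\rho_1/2$.

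Let $U$ be the set of sound leaves whose marked spin lies in the largest cluster of its copy. Then $\E|U|\ge(\rho_1-\epsilon-\eta(q))K\ge\rho_1K/2$. Fix a realization of the copies of $H$ for which the conditional expectation of $|U|$ is at least $\rho_1K/2$. A configuration satisfying the retained checks is constant on each largest cluster. Give each node the sign of its largest cluster. These signs satisfy every constraint that works, so by Lemma \ref{lem:layout}(b) the marked spins agree with a codeword on $U$. By Lemma \ref{lem:erasure}, the parity model is $(K,(\rho_1/2)^4)$-coded.

Finally, replace each check of size three by the model of Lemma \ref{lem:gadget}(b). The law of the existing spins is unchanged. We obtain a coded Ising model with parameters in $[-\beta,\beta]$, maximum degree at most $\Delta$, and at most $AK$ vertices, where $A=A(\Delta,\beta)$. If $p\ge A$, take the largest power of two $K\le p/A$, add isolated vertices, and apply Lemma \ref{lem:general} with $B=1$ and $\tau=p$. If $p<A$, use part (i). This proves part (ii).

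\medskip\noindent\textbf{Step 4: Building the model on the lattice.} We first draw the constraints of each cell as a network of arcs that carry signs. At a \emph{copy point} all incident arcs must have the same sign. At a \emph{parity point} three arcs meet, and their signs must have product $1$.

On each side of a cell reserve four boundary points, one for each color, at fractions $1/5,\dots,4/5$ of the side. Draw a copy point for each node. Join it to the boundary point of its color on each side through which its wire continues. Draw a gate with two nodes as an arc between their copy points, and a gate with three nodes as a parity point joined to their copy points. Split copy points into trees so that all degrees are at most three, and put the arcs in general position.

Crossings are removed by the standard crossover (see McColl, 1981). Suppose that an arc with sign $u$ enters from the west and an arc with sign $v$ enters from the south. Put copy points in the west, the south and the center. Put parity points in the southwest, the east and the north, joined as follows:
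\begin{itemize}
\item the southwest point to the west, south and center points;
\item the east point to the south and center points and to the outgoing east arc;
\item the north point to the west and center points and to the outgoing north arc.
\end{itemize}
This network is planar. For any $u$ and $v$ it has exactly one solution. The center has sign $uv$, the east arc has sign $u$, and the north arc has sign $v$.

Next, close to each parity point, place a new vertex on each of its three arcs and let the arcs end there. Join these three vertices to each other and to the parity point, forming a plane complete graph on four vertices. The cell now contains a plane graph of maximum degree four, in which the boundary points in use have degree one.

Only finitely many types of cells occur, regardless of the layout, and we fix one drawing for each type. A plane graph of maximum degree four can be redrawn on any sufficiently fine grid: make the edges leave each vertex in distinct axis directions, and replace them by nearby staircases. Hence there is a numerical constant $M$, divisible by five, such that every cell can be drawn in a tile $\{0,\dots,M\}^2$. The edges become internally disjoint lattice paths that meet the boundary of the tile only at the reserved points. Adjacent tiles share their common side.

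Give coupling $\alpha$ to every lattice edge on an arc. On each complete graph use the parameters of Lemma \ref{lem:gadget}(a), with $x_0$ at the parity point. If one of its edges has coupling $\lambda$, give the corresponding lattice path couplings $\lambda_i$ with $\prod_i\tanh\lambda_i=\tanh\lambda$. Summing out the interior of the path then restores the coupling $\lambda$. All other parameters are zero. The marked spin of a leaf is a copy point of that node.

After the hidden spins are summed out, this is a parity model in which all checks have strength $\alpha$. Each check belongs to exactly one tile, and a tile has at most $3(M+1)^2$ checks. By Lemma \ref{lem:layout}(a), every codeword extends to a configuration satisfying all checks. Call a cell good if all checks in its tile are retained. Cells are then bad independently, with probability at most $q=3(M+1)^2(1-\tanh\alpha)$. Fix a numerical $\alpha$ with $\eta(q)\le1/2$, and let $\beta_0$ be the largest absolute value among the finitely many parameter values used.

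If a configuration satisfies the retained checks, its signs at the copy points of the nodes satisfy every constraint whose nodes lie in good cells. We may thus take $U$ to be the set of sound leaves. Lemmas \ref{lem:layout} and \ref{lem:erasure} show that the model is $(K,1/16)$-coded. It lives on a grid with $Mh_J+1$ rows and $Mg_J+1$ columns.

It remains to fit this grid into a $D$-dimensional cube. For an integer $s\ge1$ take $J=2s(D-1)$, with $\nu_j=1$ for odd $j>2s$ and $\nu_j=2$ otherwise. Then $K=2^{sD}$, and \eqref{eq:rec} gives
\[
h_J\le C_12^s+(J+1)^3,\qquad g_J\le h_{J+1}\le2C_12^{s(D-1)} .
\]
So the model fits in an $\ell\times\ell^{D-1}$ grid with $\ell=A2^s$, for an integer $A=A(D)$. That grid is a subgraph of the cube $\{1,\dots,\ell\}^D$, because $\{1,\dots,\ell\}^{D-1}$ has a Hamiltonian path.

If $\tau<(2A)^D$, part (iii) follows from part (i). Otherwise take the largest $s$ with $\ell^D\le\tau$. Then $K\ge\tau/(2A)^D$ and $\ell\le L$. The lattice $\Lambda$ contains $B=\lfloor L/\ell\rfloor^D$ disjoint cubes of side $\ell$, and $BK\ge p/(2A)^D$. Lemma \ref{lem:general} gives part (iii). \qed

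\medskip
Theorem \ref{thm:threshold} follows from Theorem \ref{thm:upper}, Lemma \ref{lem:tau}(b), the bound $\tau(P)\le p$, and parts (i) and (ii) of Theorem \ref{thm:lower}. Theorem \ref{thm:lattice} follows from Theorem \ref{thm:upper} and part (iii).

\section{Discussions}
\label{sec:disc}

By Lemma \ref{lem:general}, all our lower bounds hold for the uniform estimation of the means of $1$-Lipschitz cubic polynomials. Degree three is the lowest degree at which a polynomial sample size can be necessary. Indeed, if $a_0+\sum_ua_ux_u+\sum_{u<v}a_{uv}x_ux_v$ is $1$-Lipschitz, then $|a_u|+\sum_{v\ne u}|a_{uv}|\le1/(2p)$ for every $u$. The absolute values of the nonconstant coefficients thus sum to at most $1/2$. By Hoeffding's inequality, the empirical distribution estimates all such means uniformly at the rate $\sqrt{\log(2p)/n}$, for every $P$.

The lower bounds also apply to quantum tomography. An Ising model is the Gibbs state of a diagonal two-local Hamiltonian. Any measurement on $n$ copies of a diagonal state, entangled or not, can be simulated from $n$ classical observations. The quantum Wasserstein distance of De Palma, Marvian, Trevisan and Lloyd (2021) does not increase when each qubit is dephased, and it equals $pW$ on diagonal states. Therefore a number of copies of order at least $p\epsilon^{-2}$ is needed to learn low-temperature Gibbs states on the square lattice within quantum Wasserstein distance $\epsilon p$, for small $\epsilon$. The polylogarithmic bounds of Rouz\'e and Stilck Fran\c{c}a (2024) and Onorati et al.\ (2023) cannot be extended to all constant temperatures. Our examples have long-range order, so they do not bear on the conjecture of the former authors about states with decaying correlations.

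Several questions remain. Theorem \ref{thm:threshold} does not cover the critical case $(\Delta-1)\tanh\beta=1$, and we have not tried to find the best $\beta_0$ for the lattice. Our models use external fields and couplings of both signs. We do not know the low-temperature rate for ferromagnets, or for planar models without fields. Finally, the upper bounds are statistical, and we make no claim that \eqref{eq:mle} can be computed efficiently at low temperature.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:curv} and Theorem \ref{thm:upper}}

Put $h=(\Delta+1)\beta$. Given all other spins, a spin takes each value with probability at least $e^{-2h}/2$ and has variance at least $e^{-2h}$. In particular, the law of the neighbors of a vertex is at least $e^{-2\Delta h}$ times the uniform law. Let $I$ be an independent set of $G$. The spins in $I$ are independent given the others, so
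\[
\Var_\theta\langle a,\phi(X)\rangle\ge e^{-2h}\sum_{u\in I}\E\Big(a_u+\sum_{v\sim u}a_{uv}X_v\Big)^2\ge e^{-2(\Delta+1)h}\sum_{u\in I}\Big(a_u^2+\sum_{v\sim u}a_{uv}^2\Big).
\]
Averaging over the classes of a proper coloring with $\Delta+1$ colors proves Lemma \ref{lem:curv}.

For the theorem, let
\[
Y=\KL(P_{\hat\theta}\|P_\theta)+\KL(P_\theta\|P_{\hat\theta})=\langle\nabla\Psi(\hat\theta)-\nabla\Psi(\theta),\hat\theta-\theta\rangle .
\]
Lemma \ref{lem:curv} gives $Y\ge\kappa|\hat\theta-\theta|_2^2$. Optimality in \eqref{eq:mle} gives $\langle\nabla\Psi(\hat\theta)-\bar\phi,\hat\theta-\theta\rangle\le0$, so $Y\le|\bar\phi-\nabla\Psi(\theta)|_2\,|\hat\theta-\theta|_2$. Since $\nabla\Psi(\theta)=\E\bar\phi$,
\[
\E Y\le\kappa^{-1}\E|\bar\phi-\E\bar\phi|_2^2\le\frac{(1+\Delta/2)p}{\kappa n}.
\]
The bound for $W$ follows from \eqref{eq:T1}, Jensen's inequality and $W\le1$. \qed

\subsection{Proof of Lemma \ref{lem:tau}}

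Split the coordinates into ordered groups. Given $Q$, let $Q_i$ draw the first $i$ groups from $Q$ and the others from the conditional law under $P$. Let $e_i$ be the total variation distance between the conditional laws of group $i$ under $Q$ and $P$, given the earlier groups. Suppose that, for any values of the earlier groups, changing the value of group $i$ moves the conditional law of the whole configuration under $P$ by at most $b_i$ in the metric $pW$. Then $pW(Q_i,Q_{i-1})\le b_i\E_Qe_i$. Pinsker's inequality, the Cauchy--Schwarz inequality and the chain rule give
\[
pW(Q,P)\le\sum_ib_i\E_Qe_i\le\Big(\sum_ib_i^2\Big)^{1/2}\big(\KL(Q\|P)/2\big)^{1/2}.
\]
Hence $\tau(P)\le p^{-1}\sum_ib_i^2$. In part (a), take $b_i$ to be the size of group $i$.

For part (b) use groups of size one. Consider all Ising models with at most $p$ vertices, maximum degree at most $\Delta$, couplings in $[-\beta,\beta]$ and arbitrary fields. This class is closed under conditioning. Let $w_k\le p$ be the supremum, over this class and over vertices $u$ of degree at most $k$, of the unnormalized Hamming Wasserstein distance between the laws given $x_u=1$ and given $x_u=-1$.

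On the graph with $u$ deleted, these two laws differ only in the fields at the neighbors $v$ of $u$, by $2\theta_{uv}$. Change these fields one at a time. Two consecutive models have the same conditional laws given $x_v$. Their probabilities of $x_v=1$ differ by
\[
\tfrac12|\tanh(y+\theta_{uv})-\tanh(y-\theta_{uv})|\le t
\]
for some real $y$. The vertex $v$ now has degree at most $\Delta-1$, so $w_k\le1+kt\,w_{\Delta-1}$. It follows that $w_{\Delta-1}\le1/\{1-(\Delta-1)t\}$ and $w_\Delta\le(1+t)/\{1-(\Delta-1)t\}$. Take $b_i=w_\Delta$. \qed

\subsection{Proof of Lemma \ref{lem:general}}

We use a hypercube prior as in Assouad (1983), together with Fourier identities familiar from linearity testing (Bellare et al., 1996). Let $P_0$ be the product of the $B$ coded models, with all other parameters zero. Put
\[
\delta=c_0\min\{K^{-1/2},n^{-1/2}\},\qquad c_0=\min\{\beta,\rho^3/56\}.
\]
For $\gamma\in\{-1,1\}^{BK}$, let $P_\gamma$ be obtained from $P_0$ by placing the fields $\delta\gamma$ on the marked spins. By Lemma \ref{lem:tau}(a), $P_\gamma\in\mathcal I(G,\beta,\tau)$.

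Draw $\gamma$ uniformly and draw the data $\mathbf X$ from $P_\gamma^n$. Then draw $\gamma'$ from the posterior, independently of $\gamma$ given $\mathbf X$. The pairs $(\gamma,\mathbf X)$ and $(\gamma',\mathbf X)$ have the same law. The triangle inequality therefore gives
\begin{equation}
2R_n(G,\beta,\tau)\ge\E\, W(P_\gamma,P_{\gamma'}). \label{eq:pair}
\end{equation}

Fix a coordinate $i$ of $\gamma$ and condition on the other coordinates. Let $f_+$ and $f_-$ be the two possible densities of $\mathbf X$. A spin has variance at most one, so $\KL(f_+\|f_-)\le2n\delta^2$, and the total variation distance is at most $\delta\sqrt n\le1/2$. The expected posterior variance of $\gamma_i$ is then $\int2f_+f_-/(f_++f_-)\ge\int\min(f_+,f_-)\ge1/2$. Removing the conditioning can only increase it, so
\begin{equation}
\E(\gamma_i-\gamma_i')^2=2\,\E\Var(\gamma_i\mid\mathbf X)\ge1. \label{eq:var}
\end{equation}

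Now consider one of the $B$ subgraphs. Write $\gamma_c$ and $\gamma_c'$ for the coordinates that belong to it, and $\E_0$ for expectation under $P_0$. Let $\hat z(w)=K^{-1}\sum_cz_c\chi_w(c)$. Then $\sum_w\hat z(w)^2=1$, and (C2) says that $\E_0\sum_w\hat z(w)^4\ge\rho$. Define $a_c=K\,\E_0[\hat z(0)^3z_c]$. Applying (C1) with the codeword $\chi_w$ gives
\begin{equation}
\E_0[\hat z(w)^3z_c]=K^{-1}a_c\chi_w(c). \label{eq:sym}
\end{equation}
By (C1), all the $\hat z(w)$ also have the same law. Hence
\[
|a_c|\le\E_0\sum_w|\hat z(w)|^3\le1,\qquad K^{-1}\sum_ca_c=K\,\E_0\hat z(0)^4\ge\rho,
\]
and so $\sum_ca_c^2\ge\rho^2K$. Define
\[
T(w)=\sum_ca_c(\gamma_c-\gamma_c')\chi_w(c),\qquad f(z)=\sum_w\operatorname{sign}(T(w))\,\hat z(w)^3 .
\]
We have $|f|\le1$. Flipping one spin changes each $\hat z(w)$ by $2/K$. Since $|x^3-y^3|\le\frac32|x-y|(x^2+y^2)$, it changes $f$ by at most $6/K$.

Let $S=\sum_c\gamma_cz_c$ and $Z_\gamma=\E_0e^{\delta S}$. The law of $z$ under $P_\gamma$ has density $e^{\delta S}/Z_\gamma$ with respect to its law under $P_0$. By (C1) we have $\E_0S=0$, so $Z_\gamma\ge1$ and
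\[
\E_0\big|e^{\delta S}/Z_\gamma-1-\delta S\big|\le(1-1/Z_\gamma)\,\E_0e^{\delta S}+\E_0(e^{\delta S}-1-\delta S)=2(Z_\gamma-1).
\]
The same holds for $\gamma'$. Together with \eqref{eq:sym}, this yields
\begin{equation}
\E_{P_\gamma}f-\E_{P_{\gamma'}}f\ge\frac{\delta}{K}\sum_w|T(w)|-2(Z_\gamma-1)-2(Z_{\gamma'}-1). \label{eq:diff}
\end{equation}

We average \eqref{eq:diff} over $(\gamma,\gamma')$. Each of the two vectors is uniform, so $\E Z_\gamma=\E Z_{\gamma'}=(\cosh\delta)^K\le1+K\delta^2$. Let $T=T(w)$, with $w$ uniform and independent of $(\gamma,\gamma')$. Parseval's identity and \eqref{eq:var} give $\E T^2\ge\rho^2K$. Moreover, $T$ is a difference of two Rademacher sums, each with fourth moment at most $3K^2$, so $\E T^4\le48K^2$. By H\"older's inequality,
\[
\E|T|\ge\frac{(\E T^2)^{3/2}}{(\E T^4)^{1/2}}\ge\frac{\rho^3\sqrt K}{7}.
\]
The right side of \eqref{eq:diff} therefore has mean at least $\rho^3\delta\sqrt K/7-4K\delta^2\ge\rho^3\delta\sqrt K/14$.

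Let $f_1,\dots,f_B$ be the functions obtained from the $B$ subgraphs. For every $(\gamma,\gamma')$, the function $F=K(6p)^{-1}\sum_bf_b$ is a $1$-Lipschitz polynomial of degree at most three. Using it as a test function in \eqref{eq:pair} gives
\[
R_n(G,\beta,\tau)\ge\frac{c_0\rho^3}{168}\cdot\frac{BK}{p}\min\Big\{1,\sqrt{\frac Kn}\Big\}.
\]
The restricted loss also satisfies the triangle inequality, so the last assertion follows as well. \qed

\subsection{Proof of Lemma \ref{lem:layout}}

(a) Give the wires of the top block constant signs $y_0,\dots,y_J$. The gates then determine constant signs on all other wires. A wire numbered $i\ge1$ has sign $y_i$. The sign of wire $0$ is multiplied by $y_j$ on passing from a block of level $j$ to its child $1$. Leaf $c$ thus has sign $y_0\prod_{j:\nu_j=2}y_j^{c_j}$. These vectors are exactly the codewords.

(b) Fix a good crossing in each intact wire. By the links, the sign of the wire is constant along it. Call this sign the value of the wire. We claim that if the two or three wires of a junction are intact, then their values satisfy its gate.

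View the parent's wires as horizontal. The crossing of the child's wire contains a path $\pi$ that crosses the junction from top to bottom. The crossing of each of the parent's wires contains a path that crosses the junction from left to right, and this path must share a cell with $\pi$. All cells of $\pi$ are good and belong to all the wires of the gate. Hence each of these wires has its own value as its sign along the whole of $\pi$. The gate in any cell of $\pi$ proves the claim.

If some leaf is sound, the top wires are intact and have values $y_0,\dots,y_J$. By the claim and the computation in (a), every sound leaf has the sign given by the corresponding codeword.

(c) Suppose that a wire of width $k$ and length $l$ is not intact. By planar duality for site percolation, its two lengthwise sides are joined by a path of bad cells in which consecutive cells share a side or a corner. This gives a self-avoiding path of $k$ bad cells that starts on a specified side. There are at most $l8^k$ such paths, so the event has probability at most $l(8q)^k$. A leaf lies in one block of each level, and hence it fails to be sound with probability at most
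\[
\sum_{j\ge0}(j+1)\,C_12^{(j+1)/2}(8q)^{j+1}\le\eta(q).\qquad\qed
\]

\subsection{Proof of Lemma \ref{lem:erasure}}

Multiplication by a configuration that satisfies all checks preserves every $x_S$, and so it preserves the model. This gives (C1).

For (C2) we use the coupling of Edwards and Sokal (1988) and the usual comparison with independent percolation (Grimmett, 2006, Chapter 3). Both apply to checks of any size, as we now verify. The factor $e^{\alpha_Sx_S}$ is proportional to $1+(e^{2\alpha_S}-1)1\{x_S=1\}$. Expand the product of these factors. The model can then be sampled by drawing a set $O$ of checks with probability proportional to
\[
|\Gamma(O)|\prod_{S\in O}(e^{2\alpha_S}-1),
\]
where $\Gamma(O)$ is the group of configurations that satisfy $O$, and drawing $x$ uniformly from $\Gamma(O)$.

Adding one check reduces $|\Gamma(O)|$ by a factor of at most two. Given the states of all other checks, the odds that $S\in O$ are therefore at least $(e^{2\alpha_S}-1)/2$. Equivalently, the conditional probability is at least $\tanh\alpha_S$. Revealing the checks one at a time, we can couple $O$ with the independently retained set so that $O$ contains it.

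A product of spins is a character of $\Gamma(O)$, so its conditional mean given $O$ is $0$ or $1$. If $c_1,\dots,c_4\in U$ sum to zero, the product $z_{c_1}z_{c_2}z_{c_3}z_{c_4}$ equals $1$ on $\Gamma(O)$. Let $N(c)$ be the number of ordered pairs in $U$ with sum $c$. The number of such quadruples is $\sum_cN(c)^2\ge|U|^4/K$. The left side of (C2) is thus at least $\E(|U|/K)^4\ge\rho_0^4$. \qed

\subsection{Proof of Lemma \ref{lem:gadget}}

By symmetry, there are continuous functions $b_0,\dots,b_3$ of $\lambda$ such that
\[
\log\sum_{x_0=\pm1}e^{\lambda x_0(x_1+x_2+x_3-1)}=b_0+b_1\sum_ix_i+b_2\sum_{i<j}x_ix_j+b_3x_1x_2x_3 ,
\]
where $i$ and $j$ range over $\{1,2,3\}$. The functions $b_1,b_2,b_3$ vanish at $\lambda=0$. A direct computation gives
\[
8b_3=4\log\cosh2\lambda-\log\cosh4\lambda .
\]
This is positive for $\lambda>0$, because $\cosh4\lambda=2\cosh^22\lambda-1<\cosh^42\lambda$. It tends to infinity with $\lambda$.

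For part (a), choose $\lambda$ with $b_3=\alpha$. Give $x_0$ the field $-\lambda$ and join it to each $x_i$ with coupling $\lambda$. Put fields $-b_1$ on $x_1,x_2,x_3$ and couplings $-b_2$ between them.

For part (b), use hidden spins $s_0,s_1,s_2,s_3$ and $s_1',s_2',s_3'$. For $i=1,2,3$, join $s_i$ to $s_0$ with coupling $\lambda$, and to $x_i$ and $s_i'$ with coupling $\beta$. Join the $s_i'$ in a triangle with coupling $\mu$. Put the field $-\lambda$ on $s_0$ and the field $-b_1$ on $s_1,s_2,s_3$. The degrees are as stated. Let $t=\tanh\beta$, and note that
\[
\exp\Big(\mu\sum_{i<j}s_i's_j'\Big)\propto1+u(\mu)\sum_{i<j}s_i's_j',\qquad u(\mu)=\frac{e^{4\mu}-1}{e^{4\mu}+3}.
\]
Summing out the $s_i'$ gives a factor proportional to $1+t^2u(\mu)\sum_{i<j}s_is_j$. For small $\lambda>0$ we can solve $t^2u(\mu)=u(-b_2)$ with $\lambda,|\mu|,|b_1|\le\beta$. The factor is then proportional to $\exp(-b_2\sum_{i<j}s_is_j)$. Summing out $s_0$ now leaves the weight $\exp(b_3s_1s_2s_3)$ on $(s_1,s_2,s_3)$, up to a constant. Summing out these three spins leaves $1+t^3\tanh(b_3)\,x_1x_2x_3$. Define $\alpha$ by $\tanh\alpha=t^3\tanh b_3$. \qed

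\subsection{Proof of Lemma \ref{lem:ports}}

Let $H_N$ be $\Delta$-regular graphs with $N$ vertices, for $N$ in an infinite sequence, whose girth tends to infinity. Assume that, for a fixed $b>0$, every set $S$ of at most $N/2$ vertices has at least $b|S|$ edges leaving it. Such graphs exist for every $\Delta\ge3$. Indeed, a random regular graph has this expansion with probability tending to one, and its girth exceeds any fixed number with probability bounded away from zero (Bollob\'as, 1988, 2001).

Theorem 3.2 of Alon, Benjamini and Stacey (2004) states the following for such a sequence. If the edges are retained independently with probability $t>1/(\Delta-1)$, then for some $a>0$ the largest cluster has at least $aN$ vertices with probability tending to one.

Call an edge closed if it is not retained. By Chebyshev's inequality, with probability tending to one there are $(1-t+o(1))\Delta N/2$ closed edges and at least $(1-t)^\Delta N/2$ isolated vertices. After decreasing $a$, both the largest cluster and its complement have at least $aN$ vertices. At least $abN$ edges then leave the cluster, and all of them are closed. Put $\rho_1=ab/\Delta$.

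We compare two experiments. In the first, percolate $H_N$ and then draw $m$ directed edges independently and uniformly from the closed ones. Given a percolation configuration with the properties above, the tails of these edges lie in the largest cluster independently, each with probability at least $\rho_1$. The required coupling therefore exists for this experiment, with failure probability $o(1)$. The $m$ edges are also vertex-disjoint with probability $1-o(1)$.

In the second experiment, draw a uniform sequence of $m$ vertex-disjoint directed edges, declare them closed, and percolate the other edges. Consider an outcome consisting of a configuration with the properties above and a sequence of $m$ vertex-disjoint closed directed edges. If the configuration has probability $\pi$ under ordinary percolation, then the outcome has probability
\[
(1+o(1))\,\pi\,\{(1-t)\Delta N\}^{-m}
\]
in both experiments, uniformly over such outcomes. Their total variation distance thus tends to zero. For $N$ large enough, let $H$ be $H_N$ with the $m$ edges of the second experiment deleted, and take the tails of these edges as the ports. \qed

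\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Alon, N., Benjamini, I. and Stacey, A. (2004). Percolation on finite graphs and isoperimetric inequalities. \emph{Ann. Probab.} 32.
\item Assouad, P. (1983). Deux remarques sur l'estimation. \emph{C. R. Acad. Sci. Paris} 296.
\item Balasubramanian, S., Davydova, M., Lin, T.-C. and Thorngren, R. (2026). A thermally and perturbatively stable classical spin model in two dimensions. arXiv:2610.22548.
\item Barahona, F. (1982). On the computational complexity of Ising spin glass models. \emph{J. Phys. A} 15.
\item Bellare, M., Coppersmith, D., H{\aa}stad, J., Kiwi, M. and Sudan, M. (1996). Linearity testing in characteristic two. \emph{IEEE Trans. Inform. Theory} 42.
\item Bento, J. and Montanari, A. (2009). Which graphical models are difficult to learn? arXiv:0910.5761.
\item Bollob\'as, B. (1988). The isoperimetric number of random regular graphs. \emph{European J. Combin.} 9.
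\item Bollob\'as, B. (2001). \emph{Random Graphs}, 2nd ed. Cambridge University Press.
\item Bresler, G. (2015). Efficiently learning Ising models on arbitrary graphs. \emph{Proc. STOC}.
\item Chen, X. and Feng, W. (2024). Rapid mixing via coupling independence for spin systems with unbounded degree. Preprint.
\item De las Cuevas, G. and Cubitt, T. (2016). Simple universal models capture all classical spin physics. \emph{Science} 351.
\item De Palma, G., Marvian, M., Trevisan, D. and Lloyd, S. (2021). The quantum Wasserstein distance of order 1. \emph{IEEE Trans. Inform. Theory} 67.
\item Devroye, L., Mehrabian, A. and Reddad, T. (2020). The minimax learning rates of normal and Ising undirected graphical models. \emph{Electron. J. Stat.} 14.
\item Edwards, R. and Sokal, A. (1988). Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D} 38.
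\item G\'acs, P. (1986). Reliable computation with cellular automata. \emph{J. Comput. System Sci.} 32.
\item Grimmett, G. (2006). \emph{The Random-Cluster Model}. Springer.
\item Klivans, A. and Meka, R. (2017). Learning graphical models using multiplicative weights. \emph{Proc. FOCS}.
\item Marton, K. (1986). A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} 32.
\item McColl, W. (1981). Planar crossovers. \emph{IEEE Trans. Comput.} 30.
\item Mead, C. and Rem, M. (1979). Cost and performance of VLSI computing structures. \emph{IEEE J. Solid-State Circuits} 14.
\item Onorati, E., Rouz\'e, C., Stilck Fran\c{c}a, D. and Watson, J. (2023). Efficient learning of ground and thermal states within phases of matter. arXiv:2301.12946.
\item Plotkin, M. (1960). Binary codes with specified minimum distance. \emph{IRE Trans. Inform. Theory} 6.
\item Risteski, A. and Vuong, T.-D. (2026). A computational phase transition for learning-to-sample from Ising models. arXiv:2605.24752.
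\item Rouz\'e, C. and Stilck Fran\c{c}a, D. (2024). Learning quantum many-body systems from a few copies. \emph{Quantum} 8. arXiv:2107.03333.
\item Santhanam, N. and Wainwright, M. (2012). Information-theoretic limits of selecting binary graphical models in high dimensions. \emph{IEEE Trans. Inform. Theory} 58.
\item Sly, A. (2010). Computational transition at the uniqueness threshold. \emph{Proc. FOCS}.
\item Sly, A. and Sun, N. (2014). Counting in two-spin models on $d$-regular graphs. \emph{Ann. Probab.} 42.
\item Weitz, D. (2006). Counting independent sets up to the tree threshold. \emph{Proc. STOC}.
\end{list}

\end{document}
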